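\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\1}{\mathbf 1}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\title{Necessary and sufficient conditions in the limit theory\\
of distance covariance for discretized processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

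\begin{abstract}
We study the sample distance covariance and correlation, with exponent
$\beta\in(0,2)$, of $n$ iid pairs of processes recorded on a partition of the
unit interval. For independent components, Dehling, Matsui, Mikosch,
Samorodnitsky and Tafakori found the weak limits of these statistics under
H\"older conditions, with a mesh decaying like a power of $n$. We remove both
requirements. The mesh may tend to zero arbitrarily slowly, and what remains is
one uniform integrability condition, which we prove to be necessary as well as
sufficient. The sample distance correlation tends to zero without any moment
condition. In the H\"older case we improve the known bound on the
discretization error by a factor $1/n$ and give a matching lower bound.
Finally, the permutation test is consistent under moments of order $\beta/2$,
and this order cannot be lowered.
\end{abstract}

\section{Introduction}
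\subsection{Distance covariance and distance correlation for complete observations}
Distance covariance, due to \cite{F} in one dimension and to \cite{SRB} in
general, is a measure of dependence which vanishes only under independence.
Let $(X_k,Y_k)$, $k=1,2,\ldots,$ be iid copies of a pair $(X,Y)$ of random
vectors, or of random elements of separable Hilbert spaces with norm
$\|\cdot\|_2$. For $\beta\in(0,2)$, the {\em sample distance covariance} and
{\em correlation} are
\begin{equation}\label{eq:def}
T_{n,\beta}(X,Y)=\frac{\tr(D_XJD_YJ)}{n^2}\,,\qquad
R_{n,\beta}(X,Y)=\frac{T_{n,\beta}(X,Y)}{\sqrt{T_{n,\beta}(X,X)\,T_{n,\beta}(Y,Y)}}\,.
\end{equation}
Here $D_X=(\|X_k-X_l\|_2^\beta)_{k,l\le n}$, $J=I-n^{-1}\1\1^\top$ is the
centering matrix, and $0/0=0$.

Suppose that $X,Y$ are independent and
\begin{equation}\label{eq:mom}
\E[\|X\|_2^\beta]+\E[\|Y\|_2^\beta]<\infty\,.
\end{equation}
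Then, for iid standard normal $(N_{ij})$,
\begin{equation}\label{eq:Q}
n\,T_{n,\beta}(X,Y)\std Q:=\sum_{i,j}\lambda_i\mu_jN_{ij}^2\,.
\end{equation}
The $\lambda_i$ are the eigenvalues of the integral operator, with respect to
the law of $X$, with kernel
\begin{equation}\label{eq:kernel}
\E[\|x-X\|_2^\beta]+\E[\|x'-X\|_2^\beta]-\|x-x'\|_2^\beta-\E[\|X_1-X_2\|_2^\beta]\,,
\end{equation}
and the $\mu_j$ are their analogs for $Y$; see \cite{SRB}, \cite{L} and, for a
version covering all $\beta\in(0,2)$, Theorem~2.1 in \cite{E}. \cite{J} proved
a.s.\ convergence of $T_{n,\beta}(X,Y)$ under \eqref{eq:mom} for arbitrary
dependence. By Theorem~1 in \cite{DFG}, moments of order $\beta/2$ for
$\|X\|_2$, $\|Y\|_2$ and their product are enough for this.

\subsection{Distance covariance and distance correlation for discretized processes}
From now on $X,Y$ are processes on $[0,1]$ and $\|\cdot\|_2$ is the norm of
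$L^2[0,1]$. The paths are recorded only on a partition
$0=t_0<\cdots<t_p=1$, which depends on $n$ and has mesh $\delta_n$. We write
\[
X^{(p)}(t)=\sum_{i=1}^pX(t_i)\,\1(t_{i-1}<t\le t_i)\,,
\]
and abbreviate $T_n=T_{n,\beta}(X,Y)$ and
$T_n^{(p)}=T_{n,\beta}(X^{(p)},Y^{(p)})$. The symbols $R_n$ and $R_n^{(p)}$
have the corresponding meaning. Some care is needed when the dimension $p$ is
large: for independent vectors with iid coordinates, \cite{SR} found that the
sample distance correlation tends to $1$ as the dimension grows.

\cite{DMMST} transferred \eqref{eq:Q} to $T_n^{(p)}$. If the increments of
$X,Y$ over $(s,t]$ have variance $O(|t-s|^\gamma)$, their Proposition~7.1 gives
\begin{equation}\label{eq:old}
\E[|T_n^{(p)}-T_n|]\le c\,\delta_n^{\gamma(\beta\wedge1)/2}
\end{equation}
for independent $X,Y$. Their main result, Theorem~3.1, concludes that
$nT_n^{(p)}\std Q$ provided
\begin{equation}\label{eq:growth}
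\delta_n=o\big(n^{-2/(\gamma(\beta\wedge1))}\big)\,.
\end{equation}
A second set of smoothness and growth conditions covers infinite variance, and
the statements on $R_n^{(p)}$ need further moments. \cite{MMRT} extended
\eqref{eq:old} to random fields on a lattice, with analogous smoothness and
growth conditions. They also treated sampling at random locations, which we do
not consider. The closest precursor of our sufficiency results is Lemma~5.3 in
\cite{DMMST}. It shows, for $\beta=1$ and under the same variance bound, that
the leading Hoeffding terms of $nT_n$ and $nT_n^{(p)}$ are close in law as soon
as $\delta_n\to0$.

\subsection{Objectives}
For Brownian motions, $\beta=1$ and an equidistant partition,
\eqref{eq:growth} asks for $p/n^2\to\infty$. Yet the simulations in
\cite{DMMST} behave well when $p$ is no larger than $n$. Our main goal is to
find out exactly when
\[
n\,(T_n^{(p)}-T_n)\stp0\,,\qquad n\,T_n^{(p)}\std Q\,,\qquad
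n\,(R_n^{(p)}-R_n)\stp0
\]
for independent $X,Y$. Given \eqref{eq:mom} and $\delta_n\to0$, each of these
relations turns out to be {\em equivalent} to the uniform integrability of
$\|X^{(p)}\|_2^\beta\wedge n$ and $\|Y^{(p)}\|_2^\beta\wedge n$. If
\eqref{eq:mom} fails, then $nT_n^{(p)}\stp\infty$, whereas $R_n^{(p)}\stp0$ in
all cases. To our knowledge, these last two facts and the moment threshold
$\beta/2$ for the permutation test are new even for real-valued observations.

Section~\ref{sec:cond} contains the conditions and some examples, and
Section~\ref{sec:main} the main results. In Section~\ref{sec:rep} we write
$T_{n,\beta}$ as a sum of squared sample covariances of {\em bounded}
functions, which yields lower bounds that need no moments.
Section~\ref{sec:perm} deals with the permutation test. The main results are
proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Technical conditions}\label{sec:cond}
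\subsection{The standing conditions and the moment condition}
We fix $\beta\in(0,2)$, take $n\ge2$, and assume throughout:
\begin{enumerate}
\item[(C1)] {\em Paths.} $X,Y$ are measurable and stochastically continuous,
and their paths are bounded by a finite random variable.
\item[(C2)] {\em Non-degeneracy.} Neither $X$ nor $Y$ is a.s.\ equal to a fixed
element of $L^2[0,1]$.
\item[(C3)] {\em Mesh.} $\delta_n\to0$ as $n\to\infty$.
\end{enumerate}
Conditions (C1) and (C3) are the framework of \cite{DMMST}, and (C2) only
excludes a case in which all the statistics vanish. The one further condition
we use depends on a parameter $r>0$.
\begin{enumerate}
\item[(M$_r$)] {\em Truncated moments.} The sequences
$(\|X^{(p)}\|_2^r\wedge n)_{n}$ and $(\|Y^{(p)}\|_2^r\wedge n)_{n}$ are
uniformly integrable.
\end{enumerate}

\begin{lemma}\label{lem:approx}
The following statements hold, as do their analogs for $Y$.
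\begin{enumerate}
\item[\rm(1)] $\|X^{(p)}-X\|_2\stp0$. Moreover, $X,Y$ are independent as
processes if and only if they are independent as random elements of $L^2[0,1]$.
\item[\rm(2)] Assume {\rm(M$_r$)} and put
$\wt X^{(p)}=X^{(p)}\1(\|X^{(p)}\|_2^r\le n)$. Then
\[
\E[\|X\|_2^r]<\infty\,,\qquad \E[\|\wt X^{(p)}-X\|_2^r]\to0\,,\qquad
n\,\P(\wt X^{(p)}\ne X^{(p)})\to0\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On the event that the path is bounded by $K$,
\[
\|X^{(p)}-X\|_2^2=\int_0^1\big(|X^{(p)}(t)-X(t)|\wedge2K\big)^2dt\,.
\]
The mean of the right-hand side tends to zero by stochastic continuity and
bounded convergence. Now let $K\to\infty$. In the same way, $X(t)$ is the limit
in probability of the averages of $X$ over intervals shrinking to $t$. Hence
the process and the $L^2$-valued element generate the same $\sigma$-field up to
null sets.

(2) We have $\wt X^{(p)}\stp X$ and
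$\|\wt X^{(p)}\|_2^r\le W_n:=\|X^{(p)}\|_2^r\wedge n$. Fatou's lemma and
Vitali's theorem give the first two claims. Also,
$n\P(\wt X^{(p)}\ne X^{(p)})\le\E[W_n\1(W_n\ge n)]\to0$.
\end{proof}

\subsection{Discussion and examples}
\begin{remark}
By Lemma~\ref{lem:approx}(1) and Vitali's theorem, (M$_r$) says that
\[
\E[\|X^{(p)}\|_2^r\wedge n]\to\E[\|X\|_2^r]<\infty\,,
\]
and likewise for $Y$. The part of (M$_\beta$) concerning $X$ holds for
{\em every} sequence of partitions if
\[
\sup_t\E[X(t)^2]<\infty\qquad\text{or}\qquad
\E\big[\sup_{0<t\le1}|X(t)|^\beta\big]<\infty\,.
\]
For centered processes the first property follows from condition (A1) of
\cite{DMMST}, and the second is their condition (B1). Every statement of their
Theorem~3.1 assumes (A1) or (B1). Note also that (M$_\beta$) implies
(M$_{\beta/2}$).
\end{remark}

\begin{example}
For strictly $\alpha$-stable L\'evy motions with $\alpha<2$, (M$_r$) holds if
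and only if $r<\alpha$, whatever the partitions. Take $\alpha=1.8$ and
$\beta=1$, the values simulated in \cite{DMMST}. On an equidistant partition
their growth condition (B4) becomes $p/n^{18}\to\infty$, and their results on
$R_n^{(p)}$ do not apply. Theorem~\ref{thm:main} below gives the weak limits of
both $nT_n^{(p)}$ and $nR_n^{(p)}$ whenever $p\to\infty$.
\end{example}

\begin{example}
No rate of decay of $\delta_n$ makes (M$_\beta$) a consequence of
\eqref{eq:mom}. Fix any sequence of partitions. Let $g_j$ be a continuous
function with a high and narrow peak at $t=1$, such that $\|g_j\|_2\le1/j$ and
$\|g_j^{(p)}\|_2^\beta\ge2^j$ on the partition used for $n=2^j$. Let $X=g_j$
with probability $2^{-j}$, $j\ge1$. Then $X$ is continuous and $\|X\|_2\le1$.
But for $n=2^j$ we have $\P(\|X^{(p)}\|_2^\beta\ge n)\ge1/n$, so (M$_\beta$)
fails.
\end{example}

\section{Main results}\label{sec:main}
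The four parts of the first theorem correspond to the four parts of
Theorem~3.1 in \cite{DMMST}. Under \eqref{eq:mom}, let $Q$ be as in
\eqref{eq:Q} and put $\Lambda=(\sum_i\lambda_i^2\sum_j\mu_j^2)^{1/2}$.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,2)$, assume {\rm(C1)--(C3)}, and let $X,Y$ be independent.
\begin{enumerate}
\item[\rm(1)] If {\rm(M$_{\beta/2}$)} holds, then $T_n^{(p)}\stp0$ and
$T_n\stp0$. Conversely, $T_n^{(p)}\stp0$ implies
$n\,\P(\|X^{(p)}\|_2^{\beta/2}>n)\to0$, and likewise for $Y$.
\item[\rm(2)] If \eqref{eq:mom} holds, then
\[
{\rm(M_\beta)}\quad\Longleftrightarrow\quad n\,(T_n^{(p)}-T_n)\stp0
\quad\Longleftrightarrow\quad n\,T_n^{(p)}\std Q\,.
\]
If \eqref{eq:mom} fails, then $n\,T_n^{(p)}\stp\infty$.
\item[\rm(3)] $R_n^{(p)}\stp0$, with no further condition.
\item[\rm(4)] If \eqref{eq:mom} holds, then
\[
{\rm(M_\beta)}\quad\Longleftrightarrow\quad n\,(R_n^{(p)}-R_n)\stp0\,,
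\]
and in this case $n\,R_n^{(p)}\std Q/\Lambda$.
\end{enumerate}
\end{theorem}
\noindent
We prove this in Section~\ref{sec:proof1}. Recall from Lemma~\ref{lem:approx}
that (M$_\beta$) implies \eqref{eq:mom}. Thus all conclusions of Theorem~3.1 in
\cite{DMMST} hold, for every $\beta\in(0,2)$, under their condition (A1) alone
or (B1) alone.

Smoothness does govern the size of the discretization error. The second
theorem, proved in Section~\ref{sec:proof2}, gives the sharp form of
\eqref{eq:old}.

\begin{theorem}\label{thm:rate}
Let $\beta\in(0,2)$ and $\gamma\in(0,2]$. Consider independent $X,Y$ which
satisfy {\rm(C1)} and
\begin{equation}\label{eq:holder}
\E[X(t)^2+Y(t)^2]\le K\,,\qquad
\E[(X(t)-X(s))^2+(Y(t)-Y(s))^2]\le K|t-s|^\gamma
\end{equation}
for all $s,t\in[0,1]$.
\begin{enumerate}
\item[\rm(1)] There is $c=c(\beta,K)$ such that for all $n\ge2$ and every
partition, with mesh $\delta$,
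\[
\E[|T_n^{(p)}-T_n|]\le c\,n^{-1}\delta^{\gamma(\beta\wedge1)/2}\,.
\]
\item[\rm(2)] For every equidistant partition, with mesh $\delta$, there are
such $X,Y$ with $K=2$ for which
\[
\E[|T_n^{(p)}-T_n|]\ge\tfrac1{72}\,n^{-1}\delta^{\gamma(\beta\wedge1)/2}\,,
\qquad n\ge2\,.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:main}(1) the sufficient and the necessary condition do not
coincide, but they identify the critical order $\beta/2$. Indeed, if $X,Y$ are
constant in time with Pareto tails $x^{-\beta/2}$, then (M$_r$) holds for all
$r<\beta/2$ and the necessary condition fails. For complete observations, the
sufficiency in part (1) is contained in \cite{DFG}.
\end{remark}

\begin{remark}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:perm} use only two
properties of the discretization: $X_k^{(p)}$ is computed from $X_k$ by a rule
which is the same for all $k$, and $X^{(p)}\stp X$ in a separable Hilbert space
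(and likewise for $Y$). One merely replaces the Wiener integrals in
Section~\ref{sec:rep} by an isonormal Gaussian process. So both theorems also
cover the lattice fields of \cite{MMRT} and, on taking $X^{(p)}=X$ and
$Y^{(p)}=Y$, completely observed vectors and functions.
\end{remark}

\section{A representation with bounded coordinates}\label{sec:rep}
It is well known that distance covariance becomes a squared Hilbert--Schmidt
norm after an embedding in the sense of \cite{S}; see \cite{L} and \cite{SSGF}.
We use a concrete embedding, based on the Wiener integrals in Section~4 of
\cite{DMMST}; compare also \cite{J}.

Let $B$ be the Brownian motion on an auxiliary Wiener space $(\Omega',\P')$.
For $s>0$ and $x\in L^2[0,1]$ put
$\psi_s(x)=\cos(s\int x\,dB)+\sin(s\int x\,dB)$. The addition formulas give
\begin{equation}\label{eq:gauss}
\E'[\psi_s(x)\psi_s(x')]=e^{-s^2\|x-x'\|_2^2/2}\,.
\end{equation}
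Let $\nu(ds)=c_\beta s^{-1-\beta}ds$ on $(0,\infty)$, normalized by
$\int(1-e^{-s^2/2})\,\nu(ds)=1$. Let $\K=L^2(\nu\times\P')$, and let
$\phi(x)\in\K$ be the function $\psi_s(x)-1$. Then $\phi(0)=0$, and by
\eqref{eq:gauss} and a change of variables,
\begin{equation}\label{eq:phi}
\begin{split}
\|\phi(x)-\phi(x')\|^2&=2\|x-x'\|_2^\beta\,,\\
h(x,x'):=\langle\phi(x),\phi(x')\rangle&=\|x\|_2^\beta+\|x'\|_2^\beta-\|x-x'\|_2^\beta\,.
\end{split}
\end{equation}
Norms without a subscript refer to $\K$ or to $\K\otimes\K$. We identify the
latter with the space of Hilbert--Schmidt operators on $\K$.

The space $\K$ is the orthogonal sum of the subspaces $\K_l$, $l\in\mathbb Z$,
of functions vanishing for $s\notin(2^l,2^{l+1}]$. Choose an orthonormal basis
$(e_i)_{i\ge1}$ of $\K$ each of whose elements lies in some $\K_l$, and put
\[
f_i(x)=\langle\phi(x),e_i\rangle\,.
\]
{\em Each $f_i$ is continuous and bounded}, since
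$|f_i|\le3\,\nu((2^l,2^{l+1}])^{1/2}$ for $e_i\in\K_l$. By Parseval's identity
and (C2),
\begin{equation}\label{eq:parseval}
\sum_i\var(f_i(X))=\tfrac12\,\E[\|\phi(X_1)-\phi(X_2)\|^2]
=\E[\|X_1-X_2\|_2^\beta]\in(0,\infty]\,.
\end{equation}
By Fubini's theorem this sum is finite if and only if
$\E[\|X\|_2^\beta]<\infty$.

The next lemma is a moment-free form of Theorem~4.2 in \cite{DMMST}; see
\cite{J} and \cite{DFG} for closely related statements.

\begin{lemma}\label{lem:char}
If $\cov(f_i(X),f_j(Y))=0$ for all $i,j$, then $X,Y$ are independent.
\end{lemma}
\begin{proof}
The projection of $\phi$ onto $\K_0$ is bounded, so $\langle\phi(X),u\rangle$
and $\langle\phi(Y),v\rangle$ are uncorrelated for all $u,v\in\K_0$. For
$x,y\in L^2[0,1]$ take
$u=\psi_s(x)\1(1<s\le1+\varepsilon)/\nu((1,1+\varepsilon])$, and define $v$ from
$y$ in the same way. Letting $\varepsilon\to0$ and using \eqref{eq:gauss}, we get
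\[
\cov\big(e^{-\|X-x\|_2^2/2},e^{-\|Y-y\|_2^2/2}\big)=0\,.
\]
Weight the law of $(X,Y)$ and the product of its marginals by the positive
function $(x',y')\mapsto e^{-(\|x'\|_2^2+\|y'\|_2^2)/2}$. The last display says
that the two resulting finite measures have the same, everywhere finite,
Laplace transform. Hence their finite-dimensional projections agree, and the
measures are equal. Now divide by the weight.
\end{proof}

For $u=(u_k)_{k\le n}$ and $v=(v_k)_{k\le n}$ in $\K^n$, with averages
$\bar u,\bar v$, define
\[
C_n(u,v)=\frac1n\sum_k(u_k-\bar u)\otimes(v_k-\bar v)\,,\quad
V_n(u)=\frac1n\sum_k\|u_k-\bar u\|^2\,,\quad S_n(u)=\frac1n\sum_k\|u_k\|\,.
\]
The map $C_n$ is bilinear. If $H_u,H_v$ are the Gram matrices of $u,v$, then
\begin{equation}\label{eq:gram}
\|C_n(u,v)\|^2=n^{-2}\tr(JH_uJ\,JH_vJ)\,.
\end{equation}
Write $\xi_k=\phi(X_k)$, $\eta_k=\phi(Y_k)$, $\xi_k^{(p)}=\phi(X_k^{(p)})$ and
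$\eta_k^{(p)}=\phi(Y_k^{(p)})$. By \eqref{eq:phi}, $JH_\xi J=-JD_XJ$. Therefore
\begin{equation}\label{eq:rep}
T_n=\|C_n(\xi,\eta)\|^2\,,\qquad
R_n=\frac{\|C_n(\xi,\eta)\|^2}{\|C_n(\xi,\xi)\|\,\|C_n(\eta,\eta)\|}\,,
\end{equation}
and the same holds for the discretizations. Under \eqref{eq:mom}, $\xi_1$ and
$\eta_1$ have non-zero covariance operators $\Sigma_X$ and $\Sigma_Y$. The
kernel \eqref{eq:kernel} equals
$\langle\phi(x)-\E[\xi_1],\phi(x')-\E[\xi_1]\rangle$, so the non-zero
eigenvalues of $\Sigma_X$ are the non-zero $\lambda_i$. Hence
$\Lambda=\|\Sigma_X\|\,\|\Sigma_Y\|$, and $Q$ is distributed as $\|G\|^2$, where
$G$ is centered Gaussian in $\K\otimes\K$ with covariance operator
$\Sigma_X\otimes\Sigma_Y$.

The two identities in the following lemma are known; see \cite{KHSL} and
\cite{BB}. For a random element of $\K$ we write
$\var(u_1)=\E[\|u_1-\E[u_1]\|^2]$.

\begin{lemma}\label{lem:mean}
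\begin{enumerate}
\item[\rm(1)] Let $u,v$ be fixed, $\pi$ a uniform random permutation and
$v_\pi=(v_{\pi(k)})_{k\le n}$. Then
\[
\E[\|C_n(u,v_\pi)\|^2]=\frac{V_n(u)V_n(v)}{n-1}\,,\qquad
\E[\|C_n(u,v_\pi)\|]\le2\,S_n(u)S_n(v)\,.
\]
\item[\rm(2)] If $u,v$ are independent iid sequences with finite second
moments, then
\[
\E[\|C_n(u,v)\|^2]=\frac{n-1}{n^2}\var(u_1)\var(v_1)\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $\E[JH_{v_\pi}J]$ is invariant under permutations of the indices, has
zero row sums and has trace $nV_n(v)$. So it equals $nV_n(v)J/(n-1)$. In (2),
$\E[JH_uJ]=\var(u_1)J$, and similarly for $v$. Both identities now follow from
\eqref{eq:gram}. For the inequality, apply the triangle inequality to
$C_n(u,v_\pi)=n^{-1}\sum_ku_k\otimes v_{\pi(k)}-\bar u\otimes\bar v$.
\end{proof}

\section{The permutation test for the sample distance covariance}\label{sec:perm}
The law of $Q$ is unknown in practice. It can be approximated by the bootstrap,
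as in \cite{DMMST}, or by estimating the eigenvalues, as in \cite{E}. By
Theorem~\ref{thm:main}(2), however, there is no limit to approximate once
\eqref{eq:mom} fails. The permutation test remains consistent well beyond this
point. For earlier work on the consistency of such tests with complete
observations, see \cite{RSS}.

Let $\pi$ be a uniform permutation independent of the sample. Put
$T_n^{(p),\pi}=\|C_n(\xi^{(p)},\eta^{(p)}_\pi)\|^2$ and define the P-value
\[
\mathrm{pv}_n=\P\big(T_n^{(p),\pi}\ge T_n^{(p)}\mid(X_k,Y_k)_{k\le n}\big)\,.
\]
For independent $X,Y$, exchangeability gives $\P(\mathrm{pv}_n\le a)\le a$ for
every $a\in(0,1)$, as usual.

\begin{theorem}\label{thm:perm}
Assume {\rm(C1)--(C3)} and {\rm(M$_{\beta/2}$)}. Then $T_n^{(p),\pi}\stp0$,
whatever the dependence between $X$ and $Y$. If $X,Y$ are dependent, then
$\mathrm{pv}_n\stp0$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:approx}(2) with $r=\beta/2$, and put
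$u_k=\phi(\wt X_k^{(p)})$, $v_k=\phi(\wt Y_k^{(p)})$. With probability tending to
one, $u=\xi^{(p)}$ and $v=\eta^{(p)}$. By \eqref{eq:phi}, $\|u_1\|$ and
$\|v_1\|$ are uniformly integrable as $n$ varies. Split $u_k=u_k'+u_k''$ with
$u_k'=u_k\1(\|u_k\|\le K)$, and split $v_k$ in the same way. Then
\[
C_n(u,v_\pi)=C_n(u',v'_\pi)+C_n(u'',v_\pi)+C_n(u',v''_\pi)\,.
\]
By Lemma~\ref{lem:mean}(1), the conditional mean of $\|C_n(u,v_\pi)\|$ given the
sample is at most
\[
K^2(n-1)^{-1/2}+2S_n(u'')S_n(v)+2S_n(u)S_n(v'')\,.
\]
The variables $S_n(u),S_n(v)$ have bounded means. The means of
$S_n(u''),S_n(v'')$ tend to zero as $K\to\infty$, uniformly in $n$. Letting
$n\to\infty$ and then $K\to\infty$, we see that the conditional mean tends to
zero in probability. Hence $T_n^{(p),\pi}\stp0$.

If $X,Y$ are dependent, Lemma~\ref{lem:char} gives $i,j$ with
$\cov(f_i(X),f_j(Y))\ne0$. The coordinate
$\langle C_n(\xi^{(p)},\eta^{(p)}),e_i\otimes e_j\rangle$ is the sample
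covariance of the bounded variables $f_i(X_k^{(p)})$ and $f_j(Y_k^{(p)})$. It
converges in probability to $\cov(f_i(X),f_j(Y))$ by Chebyshev's inequality and
Lemma~\ref{lem:approx}(1). Its square is a lower bound for $T_n^{(p)}$, so
$\E[\mathrm{pv}_n]=\P(T_n^{(p),\pi}\ge T_n^{(p)})\to0$.
\end{proof}

In particular, the usual choice $\beta=1$ gives a consistent test for Cauchy
processes. The order $\beta/2$ is best possible, even when $Y$ is a function of
$X$.

\begin{example}
Let $0<r<\beta/2$ and choose $\alpha\in(2r/\beta,1)$. Let
$\P(Y=1)=1-\P(Y=0)=1/3$, let $A$ be independent of $Y$ with
$\P(A>x)=x^{-\alpha}$ for $x\ge1$, and put $X=(2Y-1)A^{2/\beta}$. Regarded as
constant processes, $X,Y$ satisfy (M$_r$).

The sequence $n^{-1/\alpha}\sum_{l\le n}A_l$ has a stable limit. So there is
$K\ge1$ with $\P(\sum_{l<n}A_l\le Kn^{1/\alpha})\ge1/2$ for all $n$. The events
\[
E_k=\Big\{Y_k=0,\ A_k>10\sum_{l\le n,\,l\ne k}A_l\Big\}\,,\qquad k\le n\,,
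\]
are disjoint, and hence their union has probability at least
$(10K)^{-\alpha}/3$. Since $\eta_l=Y_l\,\phi(1)$ and $\|\xi_l\|=\sqrt2A_l$, on
$E_k$ we have for every permutation $\pi$
\[
\Big|\,\frac n2\,\|C_n(\xi,\eta_\pi)\|-A_k\,|Y_{\pi(k)}-\bar Y|\,\Big|\le A_k/10\,.
\]
Suppose also that $0.3<\bar Y<0.4$. Then $\frac n2\|C_n(\xi,\eta_\pi)\|$ is less
than $A_k/2$ for the identity, and exceeds $A_k/2$ whenever $Y_{\pi(k)}=1$. Thus
$\mathrm{pv}_n\ge\bar Y>0.3$. We conclude that
$\liminf_n\P(\mathrm{pv}_n>0.3)>0$, so the test is inconsistent at every level
$a\le0.3$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}
In this section $X,Y$ are independent. Let $P_m$ be the orthogonal projection
onto the span of $e_1,\ldots,e_m$, and put
\[
L_m=I-P_m\,,\quad\Pi_m=P_m\otimes P_m\,,\quad
G_n=\sqrt n\,C_n(\xi,\eta)\,,\quad G_n^{(p)}=\sqrt n\,C_n(\xi^{(p)},\eta^{(p)})\,.
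\]
Thus $nT_n=\|G_n\|^2$ and $nT_n^{(p)}=\|G_n^{(p)}\|^2$. Operators act on
sequences termwise, and $u_k^\circ=u_k-\E[u_k]$. We use the classical facts that
an iid sequence in a separable Hilbert space obeys the strong law of large
numbers if its norm has a finite mean, and the central limit theorem if its norm
has a finite second moment; see \cite{LT}, Chapters~7 and~10.

\subsection{Auxiliary results}
\begin{lemma}\label{lem:stable}
For each $n$ let $((u_k,u_k'))_k$ and $((v_k,v_k'))_k$ be independent iid
sequences in $\K^2$. Assume that $u,v$ do not depend on $n$ and have finite
second moments and covariance operators $\Sigma_u,\Sigma_v$, and that
$\E[\|u_1'-u_1\|^2+\|v_1'-v_1\|^2]\to0$. Then:
\begin{enumerate}
\item[\rm(1)]
$\sqrt n\,C_n(u,v)=n^{-1/2}\sum_ku_k^\circ\otimes v_k^\circ+o_\P(1)$, and this
has a centered Gaussian weak limit with covariance operator
$\Sigma_u\otimes\Sigma_v$.
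\item[\rm(2)] $\sqrt n\,\big(C_n(u',v')-C_n(u,v)\big)\stp0$.
\item[\rm(3)] $C_n(u,u)\stp\Sigma_u$ and $C_n(u',u')\stp\Sigma_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the remainder is
$-\sqrt n\,\bar u^\circ\otimes\bar v^\circ=O_\P(n^{-1/2})$, and the central limit
theorem applies to the sum. In (2) the difference equals
$\sqrt n\,C_n(u'-u,v')+\sqrt n\,C_n(u,v'-v)$, and both terms tend to zero in mean
square by Lemma~\ref{lem:mean}(2). The first claim in (3) is the law of large
numbers. The second follows from $V_n(u'-u)\stp0$ and the Cauchy--Schwarz bound
\[
\|C_n(u',u')-C_n(u,u)\|\le V_n(u'-u)^{1/2}\big(V_n(u')^{1/2}+V_n(u)^{1/2}\big)\,.
\qedhere
\]
\end{proof}

The map $P_m\phi$ is bounded and continuous. So Lemma~\ref{lem:stable} applies
to $u=P_m\xi$, $u'=P_m\xi^{(p)}$, $v=P_m\eta$, $v'=P_m\eta^{(p)}$ without any
moment condition. For fixed $m$ we obtain
\begin{equation}\label{eq:fidi}
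\Pi_mG_n^{(p)}\std G_{[m]}\,,\qquad
\omega_m:=\E[\|G_{[m]}\|^2]=\sum_{i\le m}\var(f_i(X))\sum_{j\le m}\var(f_j(Y))\,,
\end{equation}
where $G_{[m]}$ is centered Gaussian. Under \eqref{eq:mom}, $G_{[m]}$ is
distributed as $\Pi_mG$.

\begin{lemma}\label{lem:count}
Let $\varepsilon>0$. For every sufficiently large $m$, with probability tending
to one as $n\to\infty$, at most $\varepsilon n$ indices $k\le n$ satisfy
$\|L_m\xi_k^{(p)}\|^2\ge\varepsilon$.
\end{lemma}
\begin{proof}
For large $m$, the portmanteau theorem gives
\[
\limsup_n\P(\|L_m\xi_1^{(p)}\|^2\ge\varepsilon)
\le\P(\|L_m\xi_1\|^2\ge\varepsilon)<\varepsilon\,.
\]
The number of such indices is binomial, so Chebyshev's inequality applies.
\end{proof}

The next lemma converts information on the statistic into information on the
$X$-sample alone.

\begin{lemma}\label{lem:PZ}
There are $\kappa>0$ and $n_0$ such that for all $n\ge n_0$, all $x>0$ and every
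orthogonal projection $L$ on $\K$,
\[
\kappa\,\P\big(V_n(L\xi^{(p)})>x\big)\le
\P\big(\|(L\otimes I)G_n^{(p)}\|^2>\kappa x\big)\,.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:parseval} there is $j$ with $2d:=\var(f_j(Y))>0$. The variables
$g_k=f_j(Y_k^{(p)})-\E[f_j(Y_k^{(p)})]$ are iid, centered and bounded by
$b=2\sup|f_j|$. Their variance is at least $d$ for large $n$. Put
$a_k=n^{-1/2}L(\xi_k^{(p)}-\bar\xi^{(p)})$ and
$V=\sum_k\|a_k\|^2=V_n(L\xi^{(p)})$. Projecting the second tensor factor onto
$e_j$ and using $\sum_ka_k=0$, we get
\[
\|(L\otimes I)G_n^{(p)}\|^2\ge Z:=\Big\|\sum_kg_ka_k\Big\|^2\,.
\]
Condition on the $X$-sample, which is independent of $(g_k)$. The conditional
mean of $Z$ is at least $dV$. That of $Z^2$ is at most $3b^4V^2$, because only
terms whose four indices are equal in pairs contribute. By the Paley--Zygmund
inequality, $Z\ge dV/2$ with conditional probability at least $d^2/(12b^4)$.
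Take $\kappa=\min(d/2,d^2/(12b^4))$.
\end{proof}

\subsection{Proof of part (1)}
By independence, $T_n^{(p)}$ has the same law as $T_n^{(p),\pi}$. Under
(M$_{\beta/2}$), Theorem~\ref{thm:perm} thus gives $T_n^{(p)}\stp0$. By
Lemma~\ref{lem:approx}(2), $\|\xi_1\|$ and $\|\eta_1\|$ are integrable, so the
same proof with $u=\xi$, $v=\eta$ gives $T_n\stp0$.

Conversely, let $T_n^{(p)}\stp0$. Lemma~\ref{lem:PZ} with $L=I$ and
$x=\varepsilon n$ shows that $V_n(\xi^{(p)})=o_\P(n)$. Hence
\[
\max_{k\le n}\|X_k^{(p)}\|_2^{\beta/2}\le\max_{k\le n}\|\xi_k^{(p)}\|
\le\|\xi_1^{(p)}\|+2\big(nV_n(\xi^{(p)})\big)^{1/2}=o_\P(n)\,.
\]
Therefore $\big(1-\P(\|X^{(p)}\|_2^{\beta/2}>n)\big)^n\to1$, which is the claim.

\subsection{Proof of part (2)}
{\em Sufficiency.} Assume (M$_\beta$). By Lemma~\ref{lem:approx}(2) with
$r=\beta$ and \eqref{eq:phi}, Lemma~\ref{lem:stable} applies to $u=\xi$,
$u_k'=\phi(\wt X_k^{(p)})$, $v=\eta$, $v_k'=\phi(\wt Y_k^{(p)})$. With
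probability tending to one, $u'=\xi^{(p)}$ and $v'=\eta^{(p)}$. Hence
\begin{equation}\label{eq:suff}
G_n\std G\,,\quad G_n^{(p)}-G_n\stp0\,,\quad
C_n(\xi^{(p)},\xi^{(p)})\stp\Sigma_X\,,\quad
C_n(\eta^{(p)},\eta^{(p)})\stp\Sigma_Y\,.
\end{equation}
It follows that $n(T_n^{(p)}-T_n)\stp0$. This relation in turn implies
$nT_n^{(p)}\std Q$, since $G_n\std G$ needs only \eqref{eq:mom}.

\medskip
{\em Divergence.} If \eqref{eq:mom} fails, then $\omega_m\to\infty$ by
\eqref{eq:parseval}. Let $(w_i)$ be the eigenvalues of the covariance operator
of $G_{[m]}$. By \eqref{eq:fidi},
\[
\limsup_n\E\big[e^{-nT_n^{(p)}}\big]\le\E\big[e^{-\|G_{[m]}\|^2}\big]
=\prod_i(1+2w_i)^{-1/2}\le(1+2\omega_m)^{-1/2}\,.
\]
Letting $m\to\infty$ gives $nT_n^{(p)}\stp\infty$.

\medskip
{\em Necessity.} Assume \eqref{eq:mom} and $\|G_n^{(p)}\|^2\std\|G\|^2$. Put
\[
r_{n,m}=\|G_n^{(p)}\|^2-\|\Pi_mG_n^{(p)}\|^2\ge\|(L_m\otimes I)G_n^{(p)}\|^2\,.
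\]
Since $r\le e^r-1$, the assumption and \eqref{eq:fidi} yield
\begin{align*}
\limsup_n\E\big[r_{n,m}\,e^{-\|G_n^{(p)}\|^2}\big]
&\le\lim_n\E\big[e^{-\|\Pi_mG_n^{(p)}\|^2}-e^{-\|G_n^{(p)}\|^2}\big]\\
&=\E\big[e^{-\|\Pi_mG\|^2}-e^{-\|G\|^2}\big]\,,
\end{align*}
which tends to zero as $m\to\infty$. The sequence $\|G_n^{(p)}\|$ is tight, so
$\lim_m\limsup_n\P(r_{n,m}>\varepsilon)=0$ for every $\varepsilon>0$. Write
$\zeta_k=L_m\xi_k^{(p)}$. By Lemma~\ref{lem:PZ},
\begin{equation}\label{eq:Vsmall}
\lim_m\limsup_n\P(V_n(\zeta)>\varepsilon)=0\,,\qquad\varepsilon>0\,.
\end{equation}

Next we remove the centering. Let $\varepsilon<1/2$. On the event of
Lemma~\ref{lem:count}, at least $n/2$ indices satisfy
$\|\zeta_k\|^2<\varepsilon$, and so
$\|\bar\zeta\|^2\le2\varepsilon+2\|\zeta_k-\bar\zeta\|^2$. Averaging over these
indices gives $\|\bar\zeta\|^2\le2\varepsilon+4V_n(\zeta)$. Consequently
\[
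\frac1n\sum_k\|\zeta_k\|^2=V_n(\zeta)+\|\bar\zeta\|^2\le2\varepsilon+5V_n(\zeta)\,.
\]
As $\varepsilon$ is arbitrary, \eqref{eq:Vsmall} implies
$\lim_m\liminf_n\E[\exp(-n^{-1}\sum_k\|\zeta_k\|^2)]=1$. On the other hand,
$e^{-x}\le1-(x\wedge1)/2$ for $x\ge0$, and the $\zeta_k$ are iid. Thus
\[
\E\Big[\exp\Big(-\frac1n\sum_k\|\zeta_k\|^2\Big)\Big]
\le\Big(1-\frac{\E[\|\zeta_1\|^2\wedge n]}{2n}\Big)^n
\le\exp\big(-\tfrac12\E[\|\zeta_1\|^2\wedge n]\big)\,.
\]
Therefore $\lim_m\limsup_n\E[\|\zeta_1\|^2\wedge n]=0$. Finally,
$b_m=\sup_x\|P_m\phi(x)\|^2$ is finite and
$\|X_1^{(p)}\|_2^\beta\le b_m+\|\zeta_1\|^2$. Hence
\[
\lim_m\limsup_n\E\big[\big((\|X^{(p)}\|_2^\beta\wedge n)-b_m\big)_+\big]=0\,.
\]
Each single variable $\|X^{(p)}\|_2^\beta\wedge n$ is bounded, so the sequence
is uniformly integrable. By symmetry the same holds for $Y$. This is
(M$_\beta$).

\subsection{Proof of part (3)}
The operator $C_n(u,u)$ is non-negative, with trace $V_n(u)$ and rank at most
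$n-1$. For an orthogonal projection $P$ of rank $d$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:rank}
V_n(Pu)=\langle P,C_n(u,u)\rangle\le\sqrt d\,\|C_n(u,u)\|\,.
\end{equation}
In particular, $\rho_n(u):=V_n(u)/(\sqrt{n-1}\,\|C_n(u,u)\|)\le1$. A random
permutation of the $Y$-sample changes neither the law of $R_n^{(p)}$ nor its
denominator. By \eqref{eq:rep} and Lemma~\ref{lem:mean}(1),
\[
\E[R_n^{(p)}]=\E[\rho_n(\xi^{(p)})\,\rho_n(\eta^{(p)})]\le\E[\rho_n(\xi^{(p)})]\,.
\]
So it suffices to prove $\rho_n(\xi^{(p)})\stp0$.

Choose $i$ with $\var(f_i(X))>0$ and let $0<\varepsilon<\var(f_i(X))/2$. The
sample variance of the $f_i(X_k^{(p)})$ converges in probability to
$\var(f_i(X))$ and is a lower bound for $V_n(\xi^{(p)})$. Hence
$V_n(\xi^{(p)})\ge2\varepsilon$ with probability tending to one. Fix $m$ as in
Lemma~\ref{lem:count}. Let $P$ be the projection onto the span of
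$e_1,\ldots,e_m$ and of those $\xi_k^{(p)}$ for which
$\|L_m\xi_k^{(p)}\|^2\ge\varepsilon$. Then
$\|(I-P)\xi_k^{(p)}\|^2\le\varepsilon$ for {\em all} $k\le n$. With probability
tending to one, $P$ has rank at most $m+\varepsilon n$, and by \eqref{eq:rank}
\[
\tfrac12V_n(\xi^{(p)})\le V_n(\xi^{(p)})-\varepsilon\le V_n(P\xi^{(p)})
\le\sqrt{m+\varepsilon n}\;\|C_n(\xi^{(p)},\xi^{(p)})\|\,.
\]
On this event $\rho_n(\xi^{(p)})\le2\sqrt{(m+\varepsilon n)/(n-1)}$. Since
$\varepsilon$ can be taken arbitrarily small, the claim follows.

\subsection{Proof of part (4)}
Put $\Lambda_n=\|C_n(\xi^{(p)},\xi^{(p)})\|\,\|C_n(\eta^{(p)},\eta^{(p)})\|$, so
that $nR_n^{(p)}=\|G_n^{(p)}\|^2/\Lambda_n$. Under \eqref{eq:mom},
Lemma~\ref{lem:stable} gives $nR_n=\|G_n\|^2/\Lambda+o_\P(1)$. If (M$_\beta$)
holds, both assertions on $R_n^{(p)}$ follow from \eqref{eq:suff}.

For the converse, assume \eqref{eq:mom} and $n(R_n^{(p)}-R_n)\stp0$. We must
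rule out that discretization inflates the numerator and the denominator by the
same factor. Lemma~\ref{lem:stable}(3) shows that
$\Pi_mC_n(\xi^{(p)},\xi^{(p)})\stp\Pi_m\Sigma_X$ for each $m$, and similarly for
$Y$. Hence
\begin{equation}\label{eq:lsc}
\|C_n(\xi^{(p)},\xi^{(p)})\|\ge\|\Sigma_X\|-o_\P(1)\,,\qquad
\|C_n(\eta^{(p)},\eta^{(p)})\|\ge\|\Sigma_Y\|-o_\P(1)\,.
\end{equation}
Taking square roots in the assumption, we get
\begin{equation}\label{eq:star}
\sqrt{\Lambda/\Lambda_n}\;\|G_n^{(p)}\|=\|G_n\|+o_\P(1)\,.
\end{equation}
If $\Lambda_n\stp\Lambda$, then $nT_n^{(p)}\std Q$, and (M$_\beta$) follows from
part (2).

Suppose that $\Lambda_n$ does not converge to $\Lambda$ in probability. By
\eqref{eq:lsc}, after exchanging $X$ and $Y$ if necessary, there is $\theta>1$
such that the events
\[
A_n=\big\{\|C_n(\xi^{(p)},\xi^{(p)})\|>\theta^3\|\Sigma_X\|\big\}
\]
have probability bounded away from zero along a subsequence. We work along this
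subsequence. The event $A_n$ depends only on the $X$-sample, and by
\eqref{eq:lsc}, $\P(\Lambda_n\ge\theta^2\Lambda\mid A_n)\to1$. We derive a
contradiction in three steps.

\medskip
{\em Step 1: two rearrangements.} Call $k$ good if $\|X_k^{(p)}-X_k\|_2\le1$ and
$\|Y_k^{(p)}-Y_k\|_2\le1$. Let $\sigma$ be the permutation which exchanges
$2j-1$ and $2j$ for all $j\le n/2$. Let $\tau$ exchange them only when both are
good. A superscript $\sigma$ or $\tau$ means that the $Y$-sample has been
rearranged accordingly. The event that $2j-1$ and $2j$ are both good is
invariant under the exchange of $Y_{2j-1}$ and $Y_{2j}$. Therefore
$(X_k,Y_{\tau(k)})_{k\le n}$ has the law of the original sample, as does
$(X_k,Y_{\sigma(k)})_{k\le n}$. In particular, \eqref{eq:star} also holds for
$G_n^{(p),\tau}$ and $G_n^\tau$, with the same $\Lambda_n$. Subtracting the two
relations, we obtain, under $\P(\cdot\mid A_n)$,
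\begin{equation}\label{eq:contr}
\big|\,\|G_n\|-\|G_n^\tau\|\,\big|\le
\theta^{-1}\|G_n^{(p)}-G_n^{(p),\tau}\|+o_\P(1)\,.
\end{equation}

{\em Step 2: removal of the discretization.} Let $\wh X_k=X_k^{(p)}$ if
$\|X_k^{(p)}-X_k\|_2\le1$, and $\wh X_k=X_k$ otherwise. Define $\wh Y_k$
likewise, and let $\wh G_n$ be the analog of $G_n$ for these data. By bounded
convergence, $\E[\|\wh X_1-X_1\|_2^\beta+\|\wh Y_1-Y_1\|_2^\beta]\to0$. So
$\wh G_n-G_n\stp0$ by Lemma~\ref{lem:stable}(2), and by equality in law also
$\wh G_n^\tau-G_n^\tau\stp0$. Since $\tau$ moves only good indices,
\[
G_n^{(p)}-G_n^{(p),\tau}
=\frac1{\sqrt n}\sum_{k:\,\tau(k)\ne k}\xi_k^{(p)}\otimes
\big(\eta_k^{(p)}-\eta_{\tau(k)}^{(p)}\big)
=\wh G_n-\wh G_n^\tau=G_n-G_n^\tau+o_\P(1)\,.
\]
Furthermore,
\[
G_n^\tau-G_n^\sigma=\frac1{\sqrt n}\sum_{j\le n/2}
\1(2j-1\text{ or }2j\text{ is not good})\,
(\xi_{2j-1}-\xi_{2j})\otimes(\eta_{2j-1}-\eta_{2j})\,.
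\]
The summands are iid and symmetric. Their second moment tends to zero by
\eqref{eq:mom}, independence and dominated convergence. Hence
$G_n^\tau-G_n^\sigma\stp0$, and \eqref{eq:contr} becomes
\begin{equation}\label{eq:contr2}
\big|\,\|G_n\|-\|G_n^\sigma\|\,\big|\le\theta^{-1}\|G_n-G_n^\sigma\|+o_\P(1)
\qquad\text{under }\P(\cdot\mid A_n)\,.
\end{equation}

{\em Step 3: passage to the limit.} By Lemma~\ref{lem:stable}(1), and because
$\sigma$ is its own inverse,
\[
(\Pi_mG_n,\Pi_mG_n^\sigma)=\frac1{\sqrt n}\sum_kz_k\otimes P_m\eta_k^\circ+o_\P(1)\,,
\qquad z_k=(P_m\xi_k^\circ,P_m\xi_{\sigma(k)}^\circ)\,.
\]
The vectors $z_k$ and $P_m\eta_k^\circ$ are bounded. By the law of large numbers,
$n^{-1}\sum_kz_k\otimes z_k$ converges a.s.\ to the block diagonal matrix with
two blocks $\Pi_m\Sigma_X$. Let $G'$ be an independent copy of $G$. By
Lindeberg's theorem, conditionally on almost every realization of
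$(X_k)_{k\ge1}$, the normalized sum converges in law to $(\Pi_mG,\Pi_mG')$. Since
$A_n$ depends only on the $X$-sample and has probability bounded away from zero,
the same limit holds under $\P(\cdot\mid A_n)$. Moreover, $(G_n,G_n^\sigma)$ is
tight under $\P$, and hence under $\P(\cdot\mid A_n)$. It follows that
$(G_n,G_n^\sigma)\std(G,G')$ under $\P(\cdot\mid A_n)$.

By \eqref{eq:contr2}, $|\,\|g\|-\|g'\|\,|\le\theta^{-1}\|g-g'\|$ for all $(g,g')$
in the support of $(G,G')$. The support of the non-zero centered Gaussian element
$G$ contains $0$ and some $g\ne0$. The pair $(g,0)$ contradicts $\theta>1$. This
completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:proof2}
The factor $1/n$ is gained by centering the kernels before taking absolute
values. For a symmetric function $a$ of two $X$-paths put
\[
d_a=\E[|a(X_1,X_1)|]\,,\qquad s_a=\big(\E[a(X_1,X_2)^2]\big)^{1/2}\,,\qquad
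N(a)=d_a+s_a\,.
\]
We use the same notation for a symmetric function $b$ of two $Y$-paths.

\begin{lemma}\label{lem:trace}
Let $X,Y$ be independent, $N(a),N(b)<\infty$, $A=(a(X_k,X_l))_{k,l\le n}$ and
$B=(b(Y_k,Y_l))_{k,l\le n}$. Then $\E[|\tr(AJBJ)|]\le96\,n\,N(a)N(b)$.
\end{lemma}
\begin{proof}
Replace $a(x,x')$ by $a(x,x')-\E[a(x,X)]-\E[a(X,x')]+\E[a(X_1,X_2)]$. This leaves
$JAJ$ unchanged, does not increase $s_a$, and increases $d_a$ by at most $3s_a$.
Treat $b$ in the same way. It thus suffices to prove the bound with constant $6$
for centered kernels. For these, the variables $A_{kl}$, $k<l$, are orthogonal,
and so are the variables $A_{kl}B_{kl}$, $k<l$. Separating the diagonal terms, we
obtain
\begin{gather*}
\E[|\tr(AB)|]\le nd_ad_b+\sqrt2\,ns_as_b\le\sqrt2\,nN(a)N(b)\,,\\
\E\Big[\Big|\sum_lA_{kl}\Big|\Big]\le\sqrt n\,N(a)\,,\qquad
\E\Big[\Big|\sum_{k,l}A_{kl}\Big|\Big]\le\sqrt2\,nN(a)\,,
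\end{gather*}
and likewise for $B$. Now use the independence of $A$ and $B$ in the identity
\[
\tr(AJBJ)=\tr(AB)-\frac2n\sum_k\Big(\sum_lA_{kl}\Big)\Big(\sum_lB_{kl}\Big)
+\frac1{n^2}\sum_{k,l}A_{kl}\sum_{k,l}B_{kl}\,.
\]
The resulting constant is $\sqrt2+2+2<6$.
\end{proof}

\noindent{\bf Part (1).} Below, $c$ denotes constants depending only on $\beta$
and $K$. We claim that the kernel $h$ in \eqref{eq:phi} satisfies
\begin{equation}\label{eq:lip}
|h(x,z)-h(x',z)|\le c\,\|x-x'\|_2^{\beta\wedge1}\,\|z\|_2^{(\beta-1)_+}\,.
\end{equation}
For $\beta\le1$ this is the subadditivity of $t\mapsto t^\beta$. For $\beta>1$,
the gradient of $h(\cdot,z)$ is $\beta(F(x)-F(x-z))$, where
$F(x)=\|x\|_2^{\beta-2}x$. If $\|x\|_2\le2\|z\|_2$, the triangle inequality
gives $\|F(x)-F(x-z)\|_2\le5\|z\|_2^{\beta-1}$. Otherwise every $w$ on the
segment from $x$ to $x-z$ has $\|w\|_2\ge\|z\|_2$. The derivative of $F$ at $w$
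has norm at most $\|w\|_2^{\beta-2}$, so the same bound holds. This proves
\eqref{eq:lip}.

Put $a(x,x')=h(x^{(p)},x'^{(p)})-h(x,x')$ and $b(y,y')=h(y^{(p)},y'^{(p)})$. By
\eqref{eq:lip},
\[
|a(X_k,X_l)|\le c\,\|X_k^{(p)}-X_k\|_2^{\beta\wedge1}\|X_l^{(p)}\|_2^{(\beta-1)_+}
+c\,\|X_l^{(p)}-X_l\|_2^{\beta\wedge1}\|X_k\|_2^{(\beta-1)_+}\,.
\]
By \eqref{eq:holder}, $\E[\|X^{(p)}-X\|_2^2]\le K\delta^\gamma$, and
$\E[\|X\|_2^2]$, $\E[\|X^{(p)}\|_2^2]$ are at most $K$. We bound $d_a$ by the
Cauchy--Schwarz inequality and $s_a$ by the independence of $X_1,X_2$. Since
$2(\beta\wedge1)\le2$ and $2(\beta-1)_+\le2$, Jensen's inequality then gives
$N(a)\le c\,\delta^{\gamma(\beta\wedge1)/2}$. From
$|h(y,y')|\le2\|y\|_2^{\beta/2}\|y'\|_2^{\beta/2}$ we get $N(b)\le c$. By
\eqref{eq:gram} and Lemma~\ref{lem:trace},
\[
\E\big[|T_n^{(p)}-T_{n,\beta}(X,Y^{(p)})|\big]=n^{-2}\,\E[|\tr(AJBJ)|]
\le c\,n^{-1}\delta^{\gamma(\beta\wedge1)/2}\,.
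\]
The difference $T_{n,\beta}(X,Y^{(p)})-T_n$ is bounded in the same way, with
$a=h$ and $b(y,y')=h(y^{(p)},y'^{(p)})-h(y,y')$.

\medskip
\noindent{\bf Part (2).} Let $g(t)=\min_i|t-t_i|^{\gamma/2}$. Then $0\le g\le1$,
$|g(t)-g(s)|\le|t-s|^{\gamma/2}$, $g^{(p)}=0$ and
\[
q:=\int_0^1g(t)\,dt=\frac{(\delta/2)^{\gamma/2}}{1+\gamma/2}\ge\frac{\delta^{\gamma/2}}4\,.
\]
Let $X$ be uniform on the three functions $0,g,-1$, and let $Y$ be independent
of $X$ and uniform on the constants $0,1$. Then \eqref{eq:holder} holds with
$K=2$. Moreover, $Y^{(p)}=Y$ in $L^2[0,1]$, $\E[\|Y_1-Y_2\|_2^\beta]=1/2$ and
\begin{align*}
\E[\|X_1-X_2\|_2^\beta]-\E[\|X_1^{(p)}-X_2^{(p)}\|_2^\beta]
&=\tfrac29\big(\|g\|_2^\beta+\|1+g\|_2^\beta-1\big)\\
&\ge\tfrac29\big(q^\beta+(1+q)^\beta-1\big)\ge\tfrac29\,q^{\beta\wedge1}\,.
\end{align*}
By Lemma~\ref{lem:mean}(2) and \eqref{eq:parseval},
\[
\E[T_n-T_n^{(p)}]\ge\frac{n-1}{9n^2}\,q^{\beta\wedge1}
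\ge\frac{\delta^{\gamma(\beta\wedge1)/2}}{72\,n}\,.
\]
This completes the proof of Theorem~\ref{thm:rate}.\qed

\begin{thebibliography}{99}
\bibitem[Berschneider and B\"ottcher(2018)]{BB}
{\sc Berschneider, G. and B\"ottcher, B.} (2018) On complex Gaussian random
fields, Gaussian quadratic forms and sample distance multivariance.
arXiv:1808.07280.

\bibitem[Dehling et al.(2020)]{DMMST}
{\sc Dehling, H., Matsui, M., Mikosch, T., Samorodnitsky, G. and Tafakori, L.}
(2020) Distance covariance for discretized stochastic processes.
{\em Bernoulli} {\bf 26}, 2758--2789. Statement numbers refer to
arXiv:1806.09369.

\bibitem[Diz-Castro et al.(2026)]{DFG}
{\sc Diz-Castro, D., Febrero-Bande, M. and Gonz\'alez-Manteiga, W.} (2026)
Kernel-based independence and mean independence tests for weakly dependent
data. arXiv:2604.28104.

\bibitem[Edelmann(2026)]{E}
{\sc Edelmann, D.} (2026) Approximating the null distribution of generalized
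distance covariance. arXiv:2608.23793.

\bibitem[Feuerverger(1993)]{F}
{\sc Feuerverger, A.} (1993) A consistent test for bivariate dependence.
{\em Int. Stat. Rev.} {\bf 61}, 419--433.

\bibitem[Janson(2021)]{J}
{\sc Janson, S.} (2021) On distance covariance in metric and Hilbert spaces.
{\em ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 18}, 1353--1393.
arXiv:1910.13358.

\bibitem[Kazi-Aoual et al.(1995)]{KHSL}
{\sc Kazi-Aoual, F., Hitier, S., Sabatier, R. and Lebreton, J.-D.} (1995)
Refined approximations to permutation tests for multivariate inference.
{\em Comput. Statist. Data Anal.} {\bf 20}, 643--656.

\bibitem[Ledoux and Talagrand(1991)]{LT}
{\sc Ledoux, M. and Talagrand, M.} (1991) {\em Probability in Banach Spaces.}
Springer, Berlin.

\bibitem[Lyons(2013)]{L}
{\sc Lyons, R.} (2013) Distance covariance in metric spaces.
{\em Ann. Probab.} {\bf 41}, 3284--3305. Errata: {\bf 46} (2018), 2400--2405.

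\bibitem[Matsui et al.(2022)]{MMRT}
{\sc Matsui, M., Mikosch, T., Roozegar, R. and Tafakori, L.} (2022) Distance
covariance for random fields. {\em Stoch. Process. Appl.} {\bf 150}, 280--322.
arXiv:2107.03162.

\bibitem[Rindt et al.(2020)]{RSS}
{\sc Rindt, D., Sejdinovic, D. and Steinsaltz, D.} (2020) Consistency of
permutation tests for HSIC and dHSIC. arXiv:2005.06573.

\bibitem[Schoenberg(1938)]{S}
{\sc Schoenberg, I.J.} (1938) Metric spaces and positive definite functions.
{\em Trans. Amer. Math. Soc.} {\bf 44}, 522--536.

\bibitem[Sejdinovic et al.(2013)]{SSGF}
{\sc Sejdinovic, D., Sriperumbudur, B., Gretton, A. and Fukumizu, K.} (2013)
Equivalence of distance-based and RKHS-based statistics in hypothesis testing.
{\em Ann. Statist.} {\bf 41}, 2263--2291.

\bibitem[Sz\'ekely and Rizzo(2013)]{SR}
{\sc Sz\'ekely, G.J. and Rizzo, M.L.} (2013) The distance correlation $t$-test
of independence in high dimension. {\em J. Multivar. Anal.} {\bf 117}, 193--213.

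\bibitem[Sz\'ekely et al.(2007)]{SRB}
{\sc Sz\'ekely, G.J., Rizzo, M.L. and Bakirov, N.K.} (2007) Measuring and
testing dependence by correlation of distances. {\em Ann. Statist.} {\bf 35},
2769--2794.
\end{thebibliography}
\end{document}
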